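\documentclass[a4paper,USenglish,cleveref]{lipics-v2021}

\hideLIPIcs
\nolinenumbers
\usepackage{mathtools}

\newcommand\card[1]{\left|#1\right|}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\un}{\mathbb{U}}
\newcommand{\Q}{{\{0,1\}}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\sat}{sat}

\title{A Short Proof of the Sauer--Shelah Theorem for the \texorpdfstring{$\un_d$}{U\_d} Dimension}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Sauer--Shelah Theorem for the $\un_d$ Dimension}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Circuit complexity}
\keywords{VC-dimension, hypergraphs, independent sets, depth-3 circuits}

\begin{document}

\maketitle

\begin{abstract}
The $\un_d$ dimension of $S \subseteq \Q^n$ is the largest number of coordinates among which every $d$ are shattered by $S$. Frankl, Gryaznov, and Talebanfard (ITCS'22) proved a sharp Sauer--Shelah theorem for this dimension. Its hardest part says that, for $t \le n/d$, a matching of $t$ edges is the unique $n$-vertex $d$-uniform hypergraph with transversal number at least $t$ and the most independent sets. We give a short proof of the whole theorem from first principles. The hardest part, including uniqueness, comes down to one injection. We also obtain:
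\begin{itemize}
\item A description of all extremal set systems in this range.
\item A short derivation of their theorem on the largest $2$-CNF consistent with the inner product.
\item A direct proof of their unconditional bottom fan-in $3$ lower bound for affine dispersers, with a better exponent.
\end{itemize}
\end{abstract}

\section{Introduction}

A $\Sigma_3^k$-circuit is a disjunction of $k$-CNF formulas. Strong lower bounds for this model would carry over to much more general circuits, by the depth reductions of Valiant~\cite{Val} and of Golovnev, Kulikov, and Williams~\cite{GKW}. The usual way to prove such a bound is to show that a $k$-CNF with many satisfying assignments accepts some structured set on which the hard function is not constant.

\subsection{Shattering and depth-3 circuits}

Paturi, Saks, and Zane~\cite{PSZ} carried out this plan for $k=2$ by means of the VC-dimension. Frankl, Gryaznov, and Talebanfard~\cite{FGT} made their estimate tight by passing to the $\un_d$ dimension. Let $u(n,r,d)$ be the maximum size of a subset of $\Q^n$ whose $\un_d$ dimension is at most $r$. The main theorem of~\cite{FGT} has three parts (Lemma~5, Theorem~7, and Theorems~8 and~13 of the arXiv version).

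\begin{enumerate}
\item $u(n,r,d)$ is the maximum number of cliques in an $n$-vertex $d$-uniform hypergraph whose cliques have size at most $r$.
\item $u(n,r,2)$ is the number of cliques of the Tur\'an graph, which is at most $(n/r+1)^r$.
\item If $t \le n/d$, then $u(n,n-t,d) = 2^{n-td}(2^d-1)^t$. Among $n$-vertex $d$-uniform hypergraphs with transversal number at least $t$, only a matching of $t$ edges has this many independent sets.
\end{enumerate}

\subparagraph*{Earlier proofs.}
In~\cite{FGT} the first part is proved by compression, and the second is deduced from Zykov's theorem~\cite{Zyk}. Most of the work goes into the third. Write $i(H)$ for the number of independent sets of $H$. The authors fix an edge $e$ and compare $i(H)$ with the average of $i(H \setminus v)$ over $v \in e$. This requires an inequality for monotone distributions on the subsets of $e$. They prove it by double counting between consecutive layers of the cube and by a Chebyshev-type inequality obtained from a coupling, and then follow the equality case back through these steps. We know of no other proof of the third part. Later work has gone in other directions: Chen et al.~\cite{CDHLZ} count cliques in $K_5^3$-free $3$-graphs, and the $\Sigma_3^2$ complexity of the inner product is now known up to polynomial factors~\cite{GGM,GKPRT}.

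\subsection{Our contributions}

We prove all three parts at full strength (\cref{thm:reduction,thm:two,thm:matching,thm:large}). No outside result is used without proof.

\subparagraph*{Geometric weights.}
The main simplification is to give up the symmetry between the vertices of $e$. We order them as $v_1,\ldots,v_d$ and use the weights $1, \frac12, \frac14, \ldots$ in place of equal weights:
\[
  i(H) \le i(H \setminus v_1) + \tfrac12\, i(H \setminus v_2) + \cdots + \tfrac{1}{2^{d-1}}\, i(H \setminus v_d).
\]
The total weight is the same as in~\cite{FGT}, but now each term counts one class of independent sets, and the proof is an injection. The lemma on distributions and both of its sublemmas disappear. For uniqueness it is enough to name one set that the injection misses.

\subparagraph*{Sources of the ideas.}
The outer induction, which deletes a vertex and lowers the transversal number by at most one, is that of~\cite{FGT}. Splitting on the first true literal of a clause goes back to Monien and Speckenmeyer~\cite{MS}, and Gurumukhani et al.~\cite{GPPST} use it to enumerate minimum transversals. Our contribution is to combine this splitting with monotonicity to get the inequality above and its equality case. The other two parts need only classical arguments, which we include. Pajor's lemma~\cite{Paj} replaces compression. Zykov's bound follows by branching at a vertex of minimum degree, as in Wood's proof of the Moon--Moser theorem~\cite{Wood} (see also~\cite{MR}).

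\subparagraph*{Applications.}
\Cref{sec:dim} contains the complete proof of the main theorem. \Cref{sec:circuits,sec:ip} recover its principal consequences for circuits. Since we never modify the set system, we can identify all extremal systems in the third part, and this replaces the case analysis that~\cite{FGT} uses for the inner product.

\section{The \texorpdfstring{$\un_d$}{U\_d} dimension}\label{sec:dim}

We identify subsets of $[n]$ with points of $\Q^n$.

\begin{definition}
A family $\calF \subseteq 2^{[n]}$ \emph{shatters} $J \subseteq [n]$ if every subset of $J$ equals $A \cap J$ for some $A \in \calF$. Let $\Sh(\calF)$ be the collection of shattered sets. A set with at least $d$ elements is \emph{$d$-universal} for $\calF$ if all its $d$-element subsets are shattered, and $\un_d(\calF)$ is the maximum size of such a set. Let $u(n,r,d)$ be the maximum of $\card{\calF}$ over the families with no $d$-universal set of size $r+1$.
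\end{definition}

\begin{definition}
In a $d$-uniform hypergraph (\emph{$d$-graph}) $H$, a set of vertices is \emph{independent} if it contains no edge, a \emph{clique} if all its $d$-element subsets are edges, and a \emph{transversal} if it meets every edge. We write $i(H)$ and $k(H)$ for the numbers of independent sets and of cliques, $\alpha(H)$ for the maximum size of an independent set, and $\tau(H)$ for the minimum size of a transversal. Let $k(n,r,d)$ be the maximum of $k(H)$ over $n$-vertex $d$-graphs with no clique of size $r+1$.
\end{definition}

Sets with fewer than $d$ vertices count both as cliques and as independent sets. Transversals are the complements of independent sets, so $\alpha(H)+\tau(H)=n$ when $H$ has $n$ vertices. We obtain $H \setminus v$ by deleting the vertex $v$ and all edges through it.

\begin{lemma}[Pajor~\cite{Paj}]\label{lm:pajor}
Every $\calF \subseteq 2^{[n]}$ satisfies $\card{\calF} \le \card{\Sh(\calF)}$.
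\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Let $\calF_0 = \{A \in \calF : n \notin A\}$ and $\calF_1 = \{A \setminus \{n\} : n \in A \in \calF\}$. If $J \subseteq [n-1]$ is shattered by one of them, then $\calF$ shatters $J$. If it is shattered by both, then $\calF$ also shatters $J \cup \{n\}$. Hence $\card{\Sh(\calF)} \ge \card{\Sh(\calF_0)} + \card{\Sh(\calF_1)} \ge \card{\calF_0} + \card{\calF_1} = \card{\calF}$.
\end{proof}

Let $H_{\calF}$ be the $d$-graph on $[n]$ whose edges are the $d$-element sets \emph{not} shattered by $\calF$. Subsets of shattered sets are shattered, so every shattered set is independent in $H_{\calF}$. Thus
\begin{equation}\label{eq:pajor}
  \card{\calF} \le i(H_{\calF}).
\end{equation}

\begin{theorem}\label{thm:reduction}
If $n \ge r \ge d-1$, then $u(n,r,d) = \max\{i(H) : \alpha(H) \le r\} = k(n,r,d)$, where $H$ ranges over $d$-graphs on $[n]$.
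\end{theorem}

\begin{proof}
A set of size $r+1$ is $d$-universal for $\calF$ exactly when it is independent in $H_{\calF}$. So~\eqref{eq:pajor} bounds $u(n,r,d)$ by the maximum. Conversely, if $\alpha(H) \le r$, the family of independent sets of $H$ shatters no edge of $H$, and therefore has no $d$-universal set of size $r+1$. The second equality follows by exchanging edges and non-edges.
\end{proof}

For graphs the maximum is given by Zykov's theorem~\cite{Zyk}. The Tur\'an graph $T_{n,r}$ is the complement of $r$ disjoint cliques that cover $n$ vertices and differ in size by at most one.

\begin{theorem}\label{thm:two}
If $n \ge r \ge 1$, then $u(n,r,2) = k(T_{n,r}) \le (n/r+1)^r$.
\end{theorem}

\begin{proof}
For $n,r \ge 0$, let $P(n,r)$ be the maximum of $\prod_{j=1}^r (n_j+1)$ over integers $n_j \ge 0$ with sum at most $n$. We show by induction on $r$ that $i(G) \le P(n,r)$ for every graph $G$ with at most $n$ vertices and $\alpha(G) \le r$. If $G$ has no vertices, as is the case when $r=0$, then $i(G)=1$. Otherwise take a smallest closed neighborhood $N[v]$, of size $m$. An independent set either avoids $N[v]$ or contains some $w \in N[v]$, so
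\[
  i(G) \le i(G \setminus N[v]) + \sum_{w \in N[v]} i(G \setminus N[w]) \le (m+1)\,P(n-m,r-1) \le P(n,r).
\]
Here we used that each $G \setminus N[w]$ has at most $n-m$ vertices and independence number at most $r-1$.

For $r \ge 1$ the product is largest when the $n_j$ sum to $n$ and differ by at most one. It then equals $k(T_{n,r})$, and it is at most $(n/r+1)^r$ by the AM--GM inequality. The complement of $T_{n,r}$ attains the bound, so \cref{thm:reduction} completes the proof.
\end{proof}

We come to the central statement. It needs no assumption on the size of $t$.

\begin{theorem}\label{thm:matching}
Let $H$ be an $n$-vertex $d$-graph with $\tau(H) \ge t \ge 0$. Then
\[
  i(H) \le 2^n (1-2^{-d})^t,
\]
with equality if and only if $H$ consists of $t$ disjoint edges and $n-td$ isolated vertices.
\end{theorem}

The proof rests on the following count.

\begin{lemma}\label{lm:edge}
Let $e = \{v_1,\ldots,v_d\}$ be an edge of a $d$-graph $H$, listed in any order. Then
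\[
  i(H) \le \sum_{j=1}^d 2^{1-j}\, i(H \setminus v_j).
\]
The inequality is strict if some edge $f$ meets $e$ and avoids $v_d$.
\end{lemma}

\begin{proof}
Let $\calI_j$ consist of the independent sets that contain $v_1,\ldots,v_{j-1}$ but not $v_j$. No independent set contains $e$, so $i(H) = \sum_j \card{\calI_j}$. For $X \in \calI_j$ and $A \subseteq \{v_1,\ldots,v_{j-1}\}$, the set $X \setminus A$ is independent in $H \setminus v_j$, and it determines both $X$ and $A$. Hence $2^{j-1}\card{\calI_j} \le i(H \setminus v_j)$, which gives the inequality.

If $f$ is as stated, then $f \setminus e$ has fewer than $d$ vertices, so it is independent in $H \setminus v_d$. It is not of the form $X \setminus A$ with $X \in \calI_d$, because such an $X$ would contain $f$. So the estimate for $j=d$ is strict.
\end{proof}

\begin{proof}[Proof of \cref{thm:matching}]
Put $q = 1-2^{-d} = \sum_{j=1}^d 2^{-j}$. We use induction on $t$. For $t=0$ the statement is trivial. For $t \ge 1$, take any edge $e$. Adding $v$ to a transversal of $H \setminus v$ gives a transversal of $H$, so $\tau(H \setminus v) \ge t-1$ for every $v$. By \cref{lm:edge},
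\[
  i(H) \le \sum_{j=1}^d 2^{1-j} \cdot 2^{n-1} q^{t-1} = 2^n q^t .
\]
If two distinct edges $e$ and $f$ meet, list a vertex of $e \setminus f$ last, and the inequality is strict. Otherwise $H$ has $m \ge t$ pairwise disjoint edges and no others. Then $i(H) = 2^n q^m$, and equality holds exactly when $m=t$.
\end{proof}

Translating back to set systems finishes the proof of the main theorem, and also identifies the extremal families.

\begin{theorem}\label{thm:large}
If $0 \le t \le n/d$, then $u(n,n-t,d) = 2^{n-td}(2^d-1)^t$. Every family attaining this maximum is the set of satisfying assignments of $t$ variable-disjoint clauses of width $d$.
\end{theorem}

\begin{proof}
The case $t=0$ is trivial. If $t \ge 1$, then $n-t \ge d-1$, and $\alpha(H) \le n-t$ means $\tau(H) \ge t$. The formula therefore follows from \cref{thm:reduction,thm:matching}. If $\calF$ attains it, then by~\eqref{eq:pajor} and \cref{thm:matching} the edges of $H_{\calF}$ are $t$ disjoint sets. On each of them $\calF$ misses some pattern, and so satisfies the clause that forbids this pattern. These $t$ clauses have exactly $\card{\calF}$ common satisfying assignments.
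\end{proof}

\section{Depth-3 Circuits}\label{sec:circuits}

We write $\sat(\phi)$ for the set of satisfying assignments of $\phi$.

\subsection{Projections}

A \emph{projection} is an affine subspace of $\Q^n$ obtained by replacing each variable with a constant or with a literal over some free variables. The next lemma links \cref{sec:dim} to $2$-CNFs. The statement and the argument come from~\cite{PSZ,FGT}, and we include them for completeness.

\begin{lemma}\label{lm:proj}
Let $\phi$ be a $2$-CNF. If $I$ is $2$-universal for $S=\sat(\phi)$, then $S$ contains a projection of dimension $\card{I}$.
\end{lemma}

\begin{proof}
For literals, write $v \le w$ if this inequality holds at every point of $S$. By $2$-universality, distinct literals over $I$ are incomparable. Let $U$ be the set of literals that are $\ge$ some literal over $I$, and $D$ the set of those that are $\le$ some literal over $I$. Fix $a \in S$ and define
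\[
  \pi(v) = \begin{cases}
    \text{the unique literal $\ell$ over $I$ with $\ell \le v \le \ell$} & \text{if } v \in U \cap D,\\
    1 & \text{if } v \in U \setminus D,\\
    0 & \text{if } v \in D \setminus U,\\
    a(v) & \text{otherwise.}
  \end{cases}
\]
This substitution commutes with negation and fixes the variables of $I$, so it defines a projection of dimension $\card{I}$.

Every clause of $\phi$ can be written as $\neg v \lor w$ with $v \le w$, and we must check that $\pi(v) \le \pi(w)$. We may assume $v \notin D \setminus U$ and $w \notin U \setminus D$. If $v \in U$, then $w \in U$, hence $w \in D$, hence $v \in D$. Both literals then lie in $U \cap D$, and $\pi(v) = \pi(w)$ by incomparability. The case $w \in D$ is symmetric. In the remaining case neither literal lies in $U \cup D$, and $\pi(v) = a(v) \le a(w) = \pi(w)$.
\end{proof}

\begin{theorem}[\cite{FGT}]\label{thm:2cnf}
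Let $n \ge r \ge 1$. If a $2$-CNF $\phi$ in $n$ variables accepts no projection of dimension $r+1$, then $\card{\sat(\phi)} \le k(T_{n,r}) \le (n/r+1)^r$. The first inequality is tight.
\end{theorem}

\begin{proof}
Combine \cref{lm:proj} and \cref{thm:two}. For tightness, split the variables into $r$ balanced blocks and allow at most one true variable in each. This $2$-CNF shatters no $r+1$ coordinates, whereas a projection of dimension $r+1$ shatters its free variables.
\end{proof}

For $3$-CNFs we can apply the splitting of \cref{lm:edge} to the formula itself. This is the standard recursion of~\cite{MS}, used for counting by Dubois~\cite{Dub}.

\begin{lemma}\label{lm:3cnf}
If a $3$-CNF $\phi$ in $n$ variables accepts no subcube of dimension $r+1$, then $\card{\sat(\phi)} \le 2^r \cdot 1.84^n$.
\end{lemma}

\begin{proof}
We use induction on $n$. Discard tautological clauses. If no clause remains, then $n \le r$ and we are done. Otherwise take a clause $\ell_1 \lor \cdots \lor \ell_s$ on $s \le 3$ distinct variables. The satisfying assignments whose first true literal is $\ell_j$ are those of a $3$-CNF in $n-j$ variables, which again accepts no subcube of dimension $r+1$. It remains to note that $1.84^{-1}+1.84^{-2}+1.84^{-3}<1$.
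\end{proof}

In particular, $7^{n/3}$ satisfying assignments force a subcube of dimension at least $n/20$. This implies the unconditional statement on projections of $3$-CNFs in~\cite{FGT}.

\subsection{Affine dispersers}

Let $s_3^k(f)$ be the least number of $k$-CNFs whose disjunction is $f$.

\begin{theorem}
Let $n \ge r \ge 1$, and let $f\colon \Q^n \to \Q$ be non-constant on every affine space of dimension $r+1$. Then
\[
  s_3^2(f) \ge \frac{\card{f^{-1}(1)}}{(n/r+1)^r}
  \qquad\text{and}\qquad
  s_3^3(f) \ge \frac{\card{f^{-1}(1)}}{2^r \cdot 1.84^n}.
\]
\end{theorem}

\begin{proof}
The CNFs of a circuit for $f$ cover $f^{-1}(1)$, and none of them accepts an affine space of dimension $r+1$. Apply \cref{thm:2cnf} and \cref{lm:3cnf}.
\end{proof}

The first bound is from~\cite{FGT}. For $r=o(n)$ and $\card{f^{-1}(1)} \ge 2^{n-o(n)}$, the second gives $2^{0.12n-o(n)}$, where the unconditional bound of~\cite{FGT} is $2^{0.064n-o(n)}$.

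\section{The inner product and \texorpdfstring{$2$}{2}-CNF formulas}\label{sec:ip}

Let $p(x,y) = \sum_{j=1}^m x_j y_j$ over $\mathbb{F}_2$.

\begin{theorem}[\cite{FGT}]
If $p$ vanishes on $\sat(\phi)$ for a $2$-CNF $\phi$ in these $2m$ variables, then $\card{\sat(\phi)} \le 3^m$. Equality holds if and only if $\phi$ is equivalent to $\bigwedge_{j=1}^m (\neg x_j \lor \neg y_j)$.
\end{theorem}

\begin{proof}
Suppose $p$ is constant on an affine space $a+W$. For $w=(x,y)$ and $w'=(x',y')$ in $W$,
\[
  0 = p(a+w+w')+p(a+w)+p(a+w')+p(a) = \sum_{j=1}^m (x_j y'_j + x'_j y_j).
\]
This bilinear form is nondegenerate, so $\dim W \le m$. By \cref{lm:proj}, $\sat(\phi)$ has no $2$-universal set of size $m+1$. Now \cref{thm:large}, with $n=2m$, $d=2$ and $t=m$, gives $\card{\sat(\phi)} \le 3^m$. It also shows that in the case of equality $\phi$ is equivalent to $m$ variable-disjoint clauses of width $2$.

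If $x_j$ and $y_j$ were in different clauses, we could satisfy all clauses while leaving both variables free, and $p$ would not be constant. So the clauses sit on the pairs $\{x_j,y_j\}$. Fixing the other pairs shows that $x_j y_j$ is constant on the three assignments allowed by its clause. That clause is therefore $\neg x_j \lor \neg y_j$. The converse is clear.
\end{proof}

\section{Conclusion}

For $t > n/d$ the bound of \cref{thm:matching} still holds, but it is no longer attained. The extension of Zykov's theorem conjectured in~\cite{FGT} concerns this range as well, and we do not settle it. The proof of \cref{lm:edge} shows where the loss occurs: each edge that meets $e$ can supply sets that the injection misses. It would be interesting to know whether counting these sets gives good bounds when $t$ is close to $n$.

\end{document}
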